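# Non-axiomatizability and Undecidability of the Modal Logic of the Real Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the bimodal logic of $\mathbb R\times\mathbb R$, with horizontal and vertical interior as its modalities, is $\Pi^1_1$-hard. It is therefore undecidable and has no recursive axiomatization. We also exhibit a formula whose validity in $\mathbb R\times\mathbb R\times\mathbb R$ is independent of ZFC.

## 1 Introduction

In 1944, McKinsey and Tarski [MT44] showed that every Euclidean space has the modal logic $\mathsf{S4}$ when $\Box$ is read as interior. Two refinements were later proposed to make the geometry of products of real lines visible; see [vBB07].

The first restricts the valuations. In 2003, van Benthem, Bezhanishvili and Gehrke [vBBG03] considered *chequered sets*, the finite unions of products of intervals. They obtained logics $\mathsf L_n$ in dimension $n$ and $\mathsf L_\infty$ in infinite dimension. In 2026, Xiao [Xia26] proved that $\mathsf L_\infty$ and its intermediate counterpart $\mathsf{Cheq}$ are not finitely axiomatizable, and derived their undecidability from that of Medvedev logic [AK26, Paw26]. That paper suggests that many logics of geometric objects should be undecidable; see also [JX26]. Its results need unbounded dimension, since each $\mathsf L_n$ is the logic of one finite frame.

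The second refinement keeps arbitrary valuations and has one modality for each coordinate. In 2006, van Benthem, Bezhanishvili, ten Cate and Sarenac [vBBtCS06] proved that the logic of $\mathbb Q\times\mathbb Q$ is the fusion $\mathsf{S4}\oplus\mathsf{S4}$, and asked whether this is also the logic of $\mathbb R\times\mathbb R$. In 2015, Kremer [Kre15] showed that it is not. To our knowledge, it has remained open whether the logic of the plane is finitely axiomatizable, or decidable. The undecidability theorems for products of Kripke frames [GKWZ05] do not apply, because they require the two modalities to commute.

We answer both questions negatively. The logic of the plane is $\Pi^1_1$-hard, so it is not even arithmetical, whereas $\mathsf{Cheq}$ and Medvedev logic are $\Pi^0_1$. The same holds for the product of any two manifolds of positive dimension.

### 1.1 Outline of the paper

Section 2 fixes the definitions, and Section 3 compares the logic of the plane with its neighbours. Section 4 supplies two geometric tools: a way to enforce formulas on a dense grid of lines, and a $\Sigma^1_1$-hard problem about homotopies of loops. Section 5 combines them to prove the main result, Theorem 5.4. Section 6 proves the independence result in dimension three.

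## 2 Definitions

### 2.1 Product spaces as frames

Formulas are built from propositional variables by Boolean connectives and $\Box_1,\Box_2$, and $\Diamond_i$ abbreviates $\neg\Box_i\neg$. Let $X,Y$ be topological spaces. A *model* on $X\times Y$ assigns an arbitrary subset of $X\times Y$ to each variable, and

- $(x,y)\vDash\Box_1\varphi$ iff $\varphi$ is true on $U\times\{y\}$ for some open $U\ni x$;
- $(x,y)\vDash\Box_2\varphi$ iff $\varphi$ is true on $\{x\}\times W$ for some open $W\ni y$.

We call $X\times\{y\}$ a *row* and $\{x\}\times Y$ a *column*. The logic $\mathsf{Log}(X\times Y)$ consists of the formulas true everywhere in every model. Put

$$\delta_i\varphi:=\Box_i\Diamond_i\varphi,\qquad \partial_i\varphi:=\Diamond_i\varphi\wedge\Diamond_i\neg\varphi .$$

We use two facts, and their versions for columns, without further comment. Let $U\subseteq X$ be open.

- If $\varphi$ is true on $D\times\{y\}$ and $D$ is dense in $U$, then $\delta_1\varphi$ is true on $U\times\{y\}$.
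- If $U$ is connected and $\neg\partial_1\varphi$ is true on $U\times\{y\}$, then the truth value of $\varphi$ is constant on $U\times\{y\}$.

### 2.2 Morphisms

**Lemma 2.1 (Folklore).** *Let $U\subseteq X$ and $W\subseteq Y$ be open, and let $f:U\to X'$ and $f':W\to Y'$ be continuous open maps. Suppose that models on $X\times Y$ and $X'\times Y'$ give each variable the same value at $(x,y)$ and at $(f(x),f'(y))$, for all $(x,y)\in U\times W$. Then the same holds for every formula.*

*Proof.* Induct on the formula. Preimages under continuous open maps commute with interior. ∎

### 2.3 Simplicial complexes

Complexes are finite, and $\varnothing$ counts as a simplex. We write $|K|$ for the realization of $K$. The *star* of a vertex $t$ is the open set of points whose barycentric coordinate at $t$ is positive.

The stars cover $|K|$. A set of vertices is a simplex iff their stars have a common point. A vertex lies only in its own star. A simplicial map $f$ sends the star of $t$ into the star of $f(t)$.

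For loops $\lambda,\mu$ at a vertex $*$, we write $\lambda\simeq\mu$ for homotopy with fixed base point. This holds iff there is a continuous $H:[0,1]^2\to|K|$ with

$$H(\xi,0)=\lambda(\xi),\qquad H(0,\xi)=\mu(\xi),\qquad H(\xi,1)=H(1,\xi)=* .$$

Every finitely presented group is the fundamental group of a finite complex, and each of its elements is represented by an edge loop. We also use the following theorem.

**Theorem 2.2 (Higman [Hig61]).** *Every finitely generated, recursively presented group embeds into a finitely presented group.*

### 2.4 The logic $\mathsf{Plane}$

**Definition 2.3.** Let $\mathsf{Plane}:=\mathsf{Log}(\mathbb R\times\mathbb R)$. Call a space *tame* if it is first countable, locally connected and Baire. Let $\mathsf{Tame}$ be the intersection of all $\mathsf{Log}(X\times Y)$ with $X,Y$ tame.

## 3 Related logics

### 3.1 Products of manifolds

**Lemma 3.1.** *If $M,M'$ are topological manifolds of positive dimension, then $\mathsf{Tame}\subseteq\mathsf{Log}(M\times M')\subseteq\mathsf{Plane}$.*

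*Proof.* Manifolds are tame. Each factor has an open subset homeomorphic to some $\mathbb R^n$, which projects onto $\mathbb R$ by a continuous open map. By Lemma 2.1, countermodels on the plane pull back to $M\times M'$. ∎

### 3.2 Comparison of the logics

Suppose that only chequered valuations are allowed in the plane. Near any point $(x_0,y_0)$, the values of finitely many variables then depend only on the signs of $x-x_0$ and $y-y_0$. By Lemma 2.1, the resulting bimodal logic is that of the product of two copies of the two-fork, with their upset topologies. Hence it is decidable.

| Space | Modalities | Valuations | Logic |
|---|---|---|---|
| $\mathbb R^n$ | usual interior | arbitrary | $\mathsf{S4}$ [MT44] |
| $\mathbb R^n$ | usual interior | chequered | $\mathsf L_n$, decidable [vBBG03] |
| $\mathbb R^\infty$ | usual interior | chequered | $\mathsf L_\infty$, undecidable [Xia26] |
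| $\mathbb Q\times\mathbb Q$ | $\Box_1,\Box_2$ | arbitrary | $\mathsf{S4}\oplus\mathsf{S4}$, decidable [vBBtCS06] |
| $\mathbb R\times\mathbb R$ | $\Box_1,\Box_2$ | chequered | decidable |
| $\mathbb R\times\mathbb R$ | $\Box_1,\Box_2$ | countable unions of rectangles | $\Pi^1_1$-hard (Corollary 5.6) |
| $\mathbb R\times\mathbb R$ | $\Box_1,\Box_2$ | arbitrary | $\Pi^1_1$-hard (Theorem 5.4) |

## 4 Geometric perspective

### 4.1 Grids of lines

The first obstacle is that $\Box_1\Box_2\varphi$ does not make $\varphi$ true on a rectangle, since the vertical segments it provides can be arbitrarily short. The Baire category theorem gives a dense family of segments of uniform length. This step is classical in the theory of separately continuous functions, and Baire category is also the source of the incompleteness in [Kre15].

We need more: a dense family of rows *and* a dense family of columns, crossing around a point with prescribed properties.

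**Definition 4.1.** For formulas $\psi_1,\psi_2,\chi$ in which the variables $b,g$ do not occur, put

$$\begin{aligned}
\mathrm{Col}&:=\delta_2 b\to\bigl(\neg\partial_2 g\wedge(g\to\psi_2)\bigr),\\
\mathrm{Seg}&:=\Box_1\bigl(b\wedge(\delta_1 g\to\psi_1)\bigr)\wedge\Diamond_2\Diamond_1(\Box_1 g\wedge\chi),\\
\mathrm{Grid}(\psi_1,\psi_2,\chi)&:=\Box_1\Box_2\mathrm{Col}\wedge\Box_1\Diamond_1\Diamond_2\Box_2\mathrm{Seg}.
\end{aligned}$$

In the intended model, $b$ marks horizontal bands. In each band, $g$ marks rectangles that accumulate at a vertical segment.

**Lemma 4.2 (Grid Lemma).**

1. *If some model on $\mathbb R\times\mathbb R$ makes $\psi_1\wedge\psi_2$ true everywhere and $\chi$ true somewhere, then $\mathrm{Grid}(\psi_1,\psi_2,\chi)$ is satisfiable in $\mathbb R\times\mathbb R$.*
2. *Let $X,Y$ be tame, and let $\mathrm{Grid}(\psi_1,\psi_2,\chi)$ be true at some point of a model on $X\times Y$. Then there are a point $(x_o,y_o)\vDash\chi$, open sets $U\ni x_o$ and $W\ni y_o$, and dense subsets $D\subseteq U$ and $E\subseteq W$, such that $\psi_1$ is true on $U\times E$ and $\psi_2$ is true on $D\times W$.*

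*Proof.* (1) Let $I_n=(4^{-n},2\cdot4^{-n})$ for $n\ge1$. Let $(q_n)$ list every rational infinitely often. For each $n$, let $(y_{n,k})_{k\ge1}$ list every rational in $I_n$ infinitely often. Put $Q_{n,k}=(q_n+I_k)\times I_n$.

Make $b$ true exactly on $\mathbb R\times\bigcup_n I_n$, and $g$ exactly on $\bigcup_{n,k}Q_{n,k}$. Copy the given model into each $Q_{n,k}$ by a product of two homeomorphisms, so that a point satisfying $\chi$ lands at height $y_{n,k}$. Outside these rectangles, make the remaining variables false.

By Lemma 2.1, $\psi_1\wedge\psi_2$ is true wherever $g$ is. Since $\bigcup_n I_n$ is regular open, $\delta_2b$ is equivalent to $b$, and $\delta_1g$ to $g$. Also $g$ is constant on each $\{x\}\times I_n$. Hence $\mathrm{Col}$ and $\delta_1g\to\psi_1$ are true everywhere.

For rational $y\in I_n$, points satisfying $\Box_1g\wedge\chi$ accumulate horizontally at $(q_n,y)$. So $\mathrm{Seg}$ is true on $\{q_n\}\times I_n$. It follows that $\Diamond_2\Box_2\mathrm{Seg}$ is true at $(q,0)$ for every rational $q$. Thus $\mathrm{Grid}(\psi_1,\psi_2,\chi)$ is true at the origin.

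(2) We first record the Baire step.

> $(\dagger)$ If $\Box_2\varphi$ is true on $U_0\times\{y\}$, with $U_0$ nonempty and open, then $\varphi$ is true on $D_1\times B$ for some open $B\ni y$ and some $D_1$ dense in a nonempty open $U_1\subseteq U_0$.

Indeed, let $(B_n)$ be a base of open neighbourhoods of $y$. The countably many sets $\{x\in U_0:\varphi\text{ is true on }\{x\}\times B_n\}$ cover $U_0$, so one of them is somewhere dense.

Let the formula be true at $(x^*,y^*)$. Choose an open $U_0\ni x^*$ such that $\Box_2\mathrm{Col}$ and $\Diamond_1\Diamond_2\Box_2\mathrm{Seg}$ are true on $U_0\times\{y^*\}$. By $(\dagger)$, $\mathrm{Col}$ is true on $D_1\times B$, where $B\ni y^*$ is open and $D_1$ is dense in a nonempty open $U_1\subseteq U_0$. There is $x_1\in U_1$ with $(x_1,y^*)\vDash\Diamond_2\Box_2\mathrm{Seg}$. So $\mathrm{Seg}$ is true on $\{x_1\}\times W_1$ for some nonempty open $W_1\subseteq B$.

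Apply $(\dagger)$, with the coordinates exchanged, to the first conjunct of $\mathrm{Seg}$. After shrinking, we obtain an open $U_2$ with $x_1\in U_2\subseteq U_1$, a nonempty connected open $W\subseteq W_1$, and a dense $E\subseteq W$, such that

$$b\wedge(\delta_1g\to\psi_1)\ \text{ is true on }U_2\times E.$$

For $x\in D_1\cap U_2$, both $\mathrm{Col}$ and $\delta_2b$ are true on $\{x\}\times W$. Hence $g$ is constant on $\{x\}\times W$, and $g\to\psi_2$ is true there.

The second conjunct of $\mathrm{Seg}$ gives $(x_o,y_o)\in U_2\times W$ satisfying $\Box_1g\wedge\chi$. Choose an open $U$ with $x_o\in U\subseteq U_2$ and $g$ true on $U\times\{y_o\}$, and put $D=D_1\cap U$. Then $g$, and with it $\psi_2$, is true on $D\times W$. Consequently $\delta_1g$ is true on $U\times E$, and so is $\psi_1$. ∎

### 4.2 Homotopies of loops

The second obstacle is that formulas cannot tell left from right. By Lemma 2.1, a tiling drawn in the plane can be folded back and forth along either axis. We therefore encode a problem that is insensitive to folding.

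**Definition 4.3.** A *homotopy system* $\mathcal S$ consists of

- a complex $K$ with a vertex $*$;
- a one-dimensional complex $G$ with vertices $v_{\rm in}$ and $v_{\rm out}$;
- simplicial maps $f_+,f_-:G\to K$, both sending $v_{\rm in}$ and $v_{\rm out}$ to $*$.

A *solution* is a sequence $(\alpha_n)_{n\ge0}$ of paths in $|G|$ from $v_{\rm in}$ to $v_{\rm out}$ such that $f_+\alpha_{n+1}\simeq f_-\alpha_n$ for all $n$.

**Lemma 4.4.** *The set of homotopy systems having a solution is $\Sigma^1_1$-hard.*

*Proof.* Fix uniformly computable nonempty trees $T_e\subseteq\omega^{<\omega}$ such that $S=\{e:T_e\text{ has an infinite branch}\}$ is $\Sigma^1_1$-complete [Rog67, Ch. 16].

*Step 1: an abelian group.* Let $A$ be the free abelian group on the disjoint union of the trees, and let $\rho_e$ be the root of $T_e$. Let $\pi:A\to A$ send each non-root node to its parent and each $\rho_e$ to $3\rho_e$. We claim that $e\in S$ iff there are $a_n\in A$ with

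$$a_n=\pi(a_{n+1})+\rho_e\quad\text{for all }n\ge0.\tag{1}$$

If $\rho_e,\sigma_1,\sigma_2,\dots$ is a branch, take $a_n=-(\sigma_1+\dots+\sigma_n)$.

Conversely, assume (1). Deleting all nodes outside $T_e$ from the $a_n$ preserves (1). If a non-root node has a nonzero coefficient in $a_n$, then one of its children has a nonzero coefficient in $a_{n+1}$. Iterating this gives an infinite branch. Otherwise $a_n=r_n\rho_e$ for integers with $r_n=3r_{n+1}+1$. Then the odd number $2r_0+1=3^n(2r_n+1)$ is divisible by every power of $3$, which is impossible.

*Step 2: a finitely generated group.* We adapt Hall's construction of finitely generated groups with a large centre [Hal54]. List the nodes computably as $\nu_0,\nu_1,\dots$. Define $c:\mathbb Z\to A$ by

$$c\bigl(2^k(2j+1)\bigr)=\pi^k(\nu_j)\quad(j,k\ge0),\qquad c(n)=0\quad(n\le0).$$

Then $c(2n)=\pi(c(n))$ for all $n$. Let $M=\mathbb Z[z,z^{-1}]$, and let $\langle\cdot,\cdot\rangle:M\times M\to A$ be the $\mathbb Z$-bilinear map with $\langle z^i,z^j\rangle=c(i-j)$. Since $\langle zu,zv\rangle=\langle u,v\rangle$, the set $\Gamma=M\times M\times A\times\mathbb Z$ is a group under

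$$(u,v,a,n)(u',v',a',n')=\bigl(u+z^nu',\ v+z^nv',\ a+a'+\langle u,z^nv'\rangle,\ n+n'\bigr).$$

It is generated by $\gamma_1=(1,0,0,0)$, $\gamma_2=(0,1,0,0)$ and $\gamma_3=(0,0,0,1)$. Indeed, conjugation by powers of $\gamma_3$ gives $(z^i,0,0,0)$ and $(0,z^j,0,0)$. Their commutator is $(0,0,c(i-j),0)$, and the values of $c$ generate $A$. The operations are computable, so $\Gamma$ is recursively presented.

The identity $c(2n)=\pi(c(n))$ shows that

$$\theta(u,v,a,n)=\bigl(u(z^2),v(z^2),\pi(a),2n\bigr)$$

is an endomorphism of $\Gamma$. Put $h_e=(0,0,\rho_e,0)$. Then $e\in S$ iff there are $g_n\in\Gamma$ with

$$g_n=\theta(g_{n+1})\,h_e\quad\text{for all }n\ge0.\tag{2}$$

For the third coordinates of a solution of (2) solve (1), and a solution of (1) gives $g_n=(0,0,a_n,0)$.

*Step 3: the system.* By Theorem 2.2, fix a complex $K$ whose fundamental group at $*$ contains $\Gamma$. Fix edge loops representing the $\gamma_i$ and the $\theta(\gamma_i)$. From $e$ we can compute a word for $h_e$, and hence an edge loop representing it. By repeating vertices, give these seven loops a common length $d\ge3$.

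Let $G$ consist of three cycles of length $d$ and a path of length $d$, which share only the vertex $v_{\rm in}$. The path runs from $v_{\rm in}$ to $v_{\rm out}$. Let $f_-$ send the cycles to the loops for the $\gamma_i$, and the path to $*$. Let $f_+$ send the cycles to the loops for the $\theta(\gamma_i)$, and the path to the loop for $h_e$.

Up to homotopy, any $\alpha$ from $v_{\rm in}$ to $v_{\rm out}$ is a word in the three cycles followed by the path. If this word has value $g\in\Gamma$, then $f_-\alpha$ represents $g$ and $f_+\alpha$ represents $\theta(g)h_e$. Every $g\in\Gamma$ arises in this way. So the system has a solution iff (2) does. ∎

## 5 $\mathsf{Plane}$ is not recursively axiomatizable

Fix a homotopy system $\mathcal S$. The intended model divides each axis into *blocks*, each of which spells out a path in $G$. The product of two consecutive blocks carries a chequered picture of a homotopy in $K$. Overlapping pieces of a block are told apart by a parity $k\in\{0,1\}$.

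For $i\in\{1,2\}$, we use the following variables:

- $\ell^i_{k,v}$, for vertices $v$ of $G$, label the $i$-th coordinate;
- $\mathit{in}^i$ and $\mathit{out}^i$ mark the beginning and the end of a block;
- $m^i$ marks the pictures in which the block on axis $i$ is the later one;
- $p_{k_1,k_2,t}$, for vertices $t$ of $K$, label the pictures;
- $s^i$ and $r^i$ force, by connectedness, that a next block begins and that it ends.

Throughout this section, $j=3-i$. At a given point, let $L^i$ be the set of $v$ for which some $\ell^i_{k,v}$ is true. Let $P$ be the set of $t$ for which some $p_{k_1,k_2,t}$ is true.

**Definition 5.1.** Let $\beta$ be a Boolean formula expressing the following, for $i=1,2$.

- **(B1)** $L^i$ is a simplex of $G$. If $\mathit{in}^i$, then $L^i\subseteq\{v_{\rm in}\}$. If $\mathit{out}^i$, then $L^i\subseteq\{v_{\rm out}\}$.
- **(B2)** If $m^i$, then $P$ is a simplex of $K$, and $\ell^1_{k_1,v}\wedge\ell^2_{k_2,w}$ implies $\bigvee_t p_{k_1,k_2,t}$.
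- **(B3)** If $m^i\wedge\mathit{in}^j$, then $P\cup f_+(L^i)$ is a simplex. If $m^i\wedge\mathit{in}^i$, then $P\cup f_-(L^j)$ is a simplex.
- **(B4)** If $m^i\wedge(\mathit{out}^1\vee\mathit{out}^2)$, then $P\subseteq\{*\}$.

Let $\mathrm{cov}_i:=\bigvee_{k,v}\Box_i\ell^i_{k,v}$. Let $\psi_i$ be the conjunction of $\beta$ and the following formulas.

- **(A1)** $\neg\partial_iq$, for each $q$ among $\ell^j_{k,v},\ \mathit{in}^j,\ \mathit{out}^j$.
- **(A2)** $\delta_i\ell^i_{k,v}\to\neg\partial_iq$, for each $q$ among $m^1$, $m^2$ and the $p_{k_1,k_2,t}$ with $k_i=k$.
- **(A3)** $m^j\to s^i$ and $\partial_is^i\to\Box_i(m^i\wedge\mathit{in}^i)$.
- **(A4)** $(m^i\wedge\mathit{in}^i)\to r^i$, $\ \Diamond_ir^i\to\mathrm{cov}_i$ and $\partial_ir^i\to\Box_i\mathit{out}^i$.

Finally, put

$$\chi:=\Box_2(\neg s^1\wedge\neg r^1)\wedge\Box_1(\neg s^2\wedge\neg r^2)\wedge\Diamond_1\Diamond_2\Box_2s^1,\qquad\Phi_{\mathcal S}:=\mathrm{Grid}(\psi_1,\psi_2,\chi).$$

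**Lemma 5.2.** *If $\mathcal S$ has a solution, then $\Phi_{\mathcal S}$ is satisfiable in $\mathbb R\times\mathbb R$.*

*Proof.* By Lemma 4.2(1), it suffices to make $\psi_1\wedge\psi_2$ true everywhere and $\chi$ true at the origin.

Let $(\alpha_n)$ be a solution. Choose continuous maps $H_n:[0,1]^2\to|K|$ with

$$H_n(\xi,0)=f_+\alpha_{n+1}(\xi),\qquad H_n(0,\xi)=f_-\alpha_n(\xi),\qquad H_n(\xi,1)=H_n(1,\xi)=* .$$

For integers $N_n\ge1$ and $0\le a\le N_n$, put $J_{n,a}=[0,1]\cap[\frac{a-1}{N_n},\frac{a+1}{N_n}]$. By the Lebesgue number lemma, we can take the $N_n$ so large that

- $\alpha_n(J_{n,a})$ lies in the star of some vertex $v_{n,a}$ of $G$;
- $H_n(J_{n+1,a}\times J_{n,a'})$ lies in the star of some vertex $t_{n,a,a'}$ of $K$.

Each $N_n$ is constrained only by $\alpha_n$, $H_n$ and $H_{n-1}$, so these choices are compatible. Necessarily $v_{n,0}=v_{\rm in}$ and $v_{n,N_n}=v_{\rm out}$.

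Let $B_n=(4^{-n},2\cdot4^{-n})$ for $n\ge0$. Map $B_n$ affinely onto $(-N_n-\frac23,N_n+\frac23)$, and let $\phi(x)$ be the absolute value of the image of $x$. Call an index $a\in\{0,\dots,N_n\}$ *active* at $x\in B_n$ if $|\phi(x)-a|<\frac23$. At each $x\in B_n$, one index or two consecutive indices are active.

Define the valuation at $(x_1,x_2)$ as follows. Each clause means "for some $n$", and the variables are false in all other cases.

- $\ell^i_{k,v}$ is true if $x_i\in B_n$ and $v=v_{n,a}$ for an index $a\equiv k\pmod 2$ active at $x_i$.
- $\mathit{in}^i$ is true if $x_i\in B_n$ and $\phi(x_i)<\frac13$.
- $\mathit{out}^i$ is true if $x_i\in B_n$ and $|\phi(x_i)-N_n|<\frac13$.
- $m^i$ is true if $x_i\in B_{n+1}$ and $x_j\in B_n$. At such a point, $p_{k_1,k_2,t}$ is true if $t=t_{n,a,a'}$ for indices $a\equiv k_i$ active at $x_i$ and $a'\equiv k_j$ active at $x_j$.
- $s^i$ is true if $x_j\in B_n$ and $x_i$ is at least the midpoint of $B_{n+1}$.
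- $r^i$ is true if $x_i\in B_{n+1}$, $x_j\in B_n$ and $\phi(x_i)\le N_{n+1}$.

Condition (A1) holds because its variables depend only on $x_j$.

For (A2), fix $x_j$. The set of $x_i$ where $\ell^i_{k,v}$ is true is a union of open intervals with disjoint closures, which accumulate at most at $0$, from the right. So this set is regular open. On each of these intervals, the block and the active index of parity $k$ are constant. Hence so are the variables in (A2).

For (A3) and (A4), we may assume that $x_j\in B_n$, since otherwise $m^1,m^2,s^i,r^i$ are all false on the line. Then $s^i$ is true on a closed half-line. It contains all points satisfying $m^j$, which lie in $B_{n-1}$, and $m^i\wedge\mathit{in}^i$ is true near its endpoint. Likewise, $r^i$ is true on a closed subinterval of $B_{n+1}$. This interval contains all points satisfying $m^i\wedge\mathit{in}^i$, the formula $\mathrm{cov}_i$ is true on it, and $\mathit{out}^i$ is true near both its endpoints.

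To check $\beta$, put $\xi_i=\min(\phi(x_i)/N_n,1)$ when $x_i\in B_n$. Then $\xi_i\in J_{n,a}$ for every index $a$ active at $x_i$. Hence $\alpha_n(\xi_i)$ lies in the stars of all members of $L^i$. Only the index $0$ is active where $\mathit{in}^i$ is true, and only $N_n$ where $\mathit{out}^i$ is true. This gives (B1).

Now let $x_i\in B_{n+1}$ and $x_j\in B_n$. Then $H_n(\xi_i,\xi_j)$ lies in the stars of all members of $P$, and (B2) follows. If $\mathit{in}^j$ is true, then $H_n(\xi_i,0)=f_+\alpha_{n+1}(\xi_i)$ lies in the stars of all members of $P\cup f_+(L^i)$. If $\mathit{in}^i$ is true, use $H_n(0,\xi_j)$ in the same way. This gives (B3). If $\mathit{out}^1$ or $\mathit{out}^2$ is true, then $*$ lies in the star of each member of $P$, which gives (B4).

Finally, $s^i$ and $r^i$ are false when $x_i=0$. For each $x_1>0$, the variable $s^1$ is true on $\{x_1\}\times B_n$ for all large $n$. So $\chi$ is true at the origin. ∎

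**Lemma 5.3.** *If $\Phi_{\mathcal S}$ is satisfiable in a product of two tame spaces, then $\mathcal S$ has a solution.*

*Proof.* Lemma 4.2(2) gives a point $(x_o,y_o)\vDash\chi$, open sets $U_1\ni x_o$ and $U_2\ni y_o$, and dense subsets $D_i\subseteq U_i$. The formula $\psi_1$ is true on $U_1\times D_2$, and $\psi_2$ on $D_1\times U_2$. Shrink $U_1$ and $U_2$ so that they are connected, $s^1,r^1$ are false on $\{x_o\}\times U_2$, and $s^2,r^2$ are false on $U_1\times\{y_o\}$. Call the points of $D_1\times D_2$ *grid points*.

By (A1), for $x\in D_1$ the variables $\ell^1_{k,v},\mathit{in}^1,\mathit{out}^1$ are constant on $\{x\}\times U_2$. We regard them as properties of $x$. Likewise $\ell^2_{k,v},\mathit{in}^2,\mathit{out}^2$ are properties of $y\in D_2$.

An *$i$-cell of colour $(k,v)$* is a nonempty connected open set $C\subseteq U_i$ such that every member of $C\cap D_i$ has the property $\ell^i_{k,v}$. An *$i$-block* $\mathcal C$ is a sequence $C_0,\dots,C_N$ of $i$-cells, with $N\ge1$ and with chosen colours $(k_a,v_a)$, such that

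- consecutive cells intersect;
- some member of $C_0\cap D_i$ has the property $\mathit{in}^i$;
- some member of $C_N\cap D_i$ has the property $\mathit{out}^i$.

Put $|\mathcal C|=D_i\cap\bigcup_aC_a$. By (B1), the vertices $v_0,\dots,v_N$ trace a path $\alpha(\mathcal C)$ in $G$ from $v_{\rm in}$ to $v_{\rm out}$.

If $C$ is a 1-cell of colour $(k,v)$ and $y\in D_2$, then $\delta_1\ell^1_{k,v}$ is true on $C\times\{y\}$. By (A2), $m^1$, $m^2$ and all $p_{k,k',t}$ are constant on $C\times\{y\}$. The same applies to 2-cells. We obtain two consequences.

- For a 1-cell $C$ of colour $(k,v)$ and a 2-cell $C'$ of colour $(k',w)$, each $p_{k,k',t}$ is constant on the grid points of $C\times C'$.
- For a 1-block $\mathcal C$ and a 2-block $\mathcal C'$, each of $m^1,m^2$ is constant on $|\mathcal C|\times|\mathcal C'|$.

**Claim 1.** *If $y\in D_2$ and $s^1$ is true somewhere on $U_1\times\{y\}$, then there is a 1-block $\mathcal C$ with $m^1$ true on $|\mathcal C|\times\{y\}$. The same holds with the coordinates exchanged.*

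We work on the row of $y$. Since $s^1$ is false at $x_o$ and $U_1$ is connected, $\partial_1s^1$ is true somewhere in $U_1$. By (A3) and density, $m^1\wedge\mathit{in}^1$ is true at some $x'\in D_1$.

Let $Z$ and $O$ be the subsets of $U_1$ where $r^1$ and $\mathrm{cov}_1$, respectively, are true. By (A4), $x'\in Z$, and the open set $O$ contains the closure of $Z$ in $U_1$. Let $O'$ be the component of $x'$ in $O$. It is open, by local connectedness.

The set $O'$ contains a boundary point of $Z$. Otherwise $O'\subseteq Z$. The closure of $O'$ in $U_1$ would then be a connected subset of $O$, and hence equal to $O'$. This would give $O'=U_1$, contradicting $x_o\notin Z$.

By (A4) and density, some $x''\in O'\cap D_1$ therefore has the property $\mathit{out}^1$. By the definition of $\mathrm{cov}_1$, the connected set $O'$ is a union of 1-cells. So a finite chain of cells joins $x'$ to $x''$. Repeating a cell if necessary, we obtain a block $\mathcal C$. Since $m^1$ is true at $x'$, it is true along the whole chain. This proves Claim 1.

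**Claim 2.** *Let $\mathcal C$ be a 1-block and $\mathcal C'$ a 2-block. If $m^1$ is true on $|\mathcal C|\times|\mathcal C'|$, then $f_+\alpha(\mathcal C)\simeq f_-\alpha(\mathcal C')$. If $m^2$ is true there, then $f_+\alpha(\mathcal C')\simeq f_-\alpha(\mathcal C)$.*

By symmetry, we treat only $m^1$. Let the cells be $C_0,\dots,C_N$ and $C'_0,\dots,C'_{N'}$, with colours $(k_a,v_a)$ and $(k'_c,w_c)$. By (B2), choose a vertex $t_{a,c}$ such that $p_{k_a,k'_c,t_{a,c}}$ is true on the grid points of $C_a\times C'_c$. Border this matrix by

$$t_{a,-1}=f_+(v_a),\qquad t_{-1,c}=f_-(w_c),\qquad t_{-1,-1}=* .$$

We show that each set $\{t_{a,c},t_{a+1,c},t_{a,c+1},t_{a+1,c+1}\}$ is a simplex of $K$.

- For $a,c\ge0$, apply (B2) at a grid point of $(C_a\cap C_{a+1})\times(C'_c\cap C'_{c+1})$.
- For $a\ge0$ and $c=-1$, apply (B3) at a grid point of $(C_a\cap C_{a+1})\times C'_0$ satisfying $\mathit{in}^2$.
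- For $a=-1$ and $c\ge0$, use the other half of (B3) in the same way.
- For $a=c=-1$, the set is $\{*,t_{0,0}\}$. It is contained in the simplex obtained for $a=0$, $c=-1$.

Moreover, $t_{N,c}=t_{a,N'}=*$ for all $a,c$, by (B4) and $f_\pm(v_{\rm out})=*$.

Bilinear interpolation now extends the matrix to a continuous map $[-1,N]\times[-1,N']\to|K|$. Up to initial constant segments, its bottom side is $f_+\alpha(\mathcal C)$ and its left side is $f_-\alpha(\mathcal C')$. The other two sides are constant at $*$. This proves Claim 2.

We can now build a solution. By the last conjunct of $\chi$, the variable $s^1$ is true on a nonempty open vertical segment in $U_1\times U_2$. This segment meets the row of some $y\in D_2$. Claim 1 gives a 1-block $\mathcal C_0$ with $m^1$ true on $|\mathcal C_0|\times\{y\}$.

Take $x\in|\mathcal C_0|$. By (A3), $s^2$ is true at $(x,y)$. Claim 1 gives a 2-block $\mathcal C_1$ with $m^2$ true on $\{x\}\times|\mathcal C_1|$, and hence on $|\mathcal C_0|\times|\mathcal C_1|$. By (A3), $s^1$ is true at these grid points. So there is a 1-block $\mathcal C_2$ with $m^1$ true on $|\mathcal C_2|\times|\mathcal C_1|$. Continue in this way, alternating the coordinates. By Claim 2, $(\alpha(\mathcal C_n))_{n\ge0}$ is a solution. ∎

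**Theorem 5.4.** *Every set $\mathsf L$ of formulas with $\mathsf{Tame}\subseteq\mathsf L\subseteq\mathsf{Plane}$ is $\Pi^1_1$-hard.*

*Proof.* If $\mathcal S$ has a solution, then $\neg\Phi_{\mathcal S}\notin\mathsf{Plane}$ by Lemma 5.2. If it has none, then $\neg\Phi_{\mathcal S}\in\mathsf{Tame}$ by Lemma 5.3. Hence $\neg\Phi_{\mathcal S}\in\mathsf L$ iff $\mathcal S$ has no solution. The formula is computable from $\mathcal S$, so Lemma 4.4 applies. ∎

**Corollary 5.5.** *$\mathsf{Plane}$ is undecidable and not recursively axiomatizable. In particular, it is not finitely axiomatizable. The same holds for*

1. *the logic of the product of any two manifolds of positive dimension;*
2. *the logic of $\mathbb R^n$, $n\ge2$, with one modality for each coordinate, with or without a further modality for the usual interior.*

*Proof.* A recursively axiomatizable logic is recursively enumerable, and no $\Pi^1_1$-hard set is. For (1), use Lemma 3.1. For (2), formulas containing only $\Box_1$ and $\Box_2$ are evaluated plane by plane, so the valid ones are exactly those in $\mathsf{Plane}$. ∎

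**Corollary 5.6.** *The logic of the plane remains $\Pi^1_1$-hard if the valuations are restricted to any family of sets containing all countable unions of products of two intervals.*

*Proof.* The models built in Lemmas 5.2 and 4.2(1) use only such sets, and Lemma 5.3 holds for all valuations. ∎

Theorem 5.4 is a lower bound, and we do not determine the exact degree of $\mathsf{Plane}$. The proof uses local connectedness, so it does not cover products of Cantor spaces.

## 6 The logic of three-dimensional space

In dimension three, validity depends on the set-theoretic universe. Interpret $\Box_1,\Box_2,\Box_3$ along the three axes of $\mathbb R^3$, and put

$$\kappa:=\Diamond_3\Diamond_2\Diamond_1\bigwedge_{i=1}^3(\Diamond_i\Box_ip_i\to\Box_ip_i).$$

Let $\mathrm{non}(\mathcal M)$ be the least size of a nonmeagre set of reals. Let $\mathrm{cov}(\mathcal M)$ be the least number of meagre sets covering $\mathbb R$. Adding $\aleph_2$ Cohen reals to a model of GCH gives $\mathrm{non}(\mathcal M)<\mathrm{cov}(\mathcal M)$ [BJ95].

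**Theorem 6.1 (Sierpiński [Sie51]).** *Under CH, $\mathbb R^3=A_1\cup A_2\cup A_3$, where $A_i$ meets every line parallel to the $i$-th axis in a finite set.*

The positive half of the next proof is a counting argument of the kind familiar from Sierpiński's theorem. Related partition principles are studied by Lambie-Hanson and Zucker [LZ].

**Theorem 6.2.** *Under CH, $\kappa$ is not valid in $\mathbb R^3$. If $\mathrm{non}(\mathcal M)<\mathrm{cov}(\mathcal M)$, then it is valid. Hence, if ZFC is consistent, the validity of $\kappa$ is independent of ZFC.*

*Proof.* Assume CH, and make $p_i$ true exactly outside $A_i$. Then $\Diamond_i\Box_ip_i$ is true everywhere, and $\Box_ip_i$ is false on $A_i$. So the conjunction in $\kappa$ is false everywhere, and so is $\kappa$.

Now assume $\mathrm{non}(\mathcal M)<\mathrm{cov}(\mathcal M)$, and take any model. Let $F_i$ be the set where the $i$-th conjunct fails. On each line parallel to the $i$-th axis, $F_i$ is the boundary of an open set, so it is nowhere dense.

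Let $Y$ be the union of the rational translates of a nonmeagre set of size $\mathrm{non}(\mathcal M)$. Then $Y$ is nonmeagre in every interval. Fewer than $\mathrm{cov}(\mathcal M)$ nowhere dense sets cannot cover an interval. So densely many $z$ satisfy $(x,y,z)\notin F_3$ for all $x\in\mathbb Q$ and $y\in Y$.

For each such $z$, densely many $y\in Y$ satisfy $(x,y,z)\notin F_2$ for all $x\in\mathbb Q$. For each such pair $(y,z)$, densely many $x\in\mathbb Q$ satisfy $(x,y,z)\notin F_1$. At all these triples the conjunction is true. Taking closures along the first, second and third axes in turn, we find that $\kappa$ is true everywhere. ∎

## References

- [AK26] R. N. Almeida and S. B. Knudstorp. Medvedev logic is undecidable. arXiv:2609.13359, 2026.
- [BJ95] T. Bartoszyński and H. Judah. *Set Theory: On the Structure of the Real Line*. A K Peters, 1995.
- [vBB07] J. van Benthem and G. Bezhanishvili. Modal logics of space. In *Handbook of Spatial Logics*, 217–298. Springer, 2007.
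- [vBBG03] J. van Benthem, G. Bezhanishvili and M. Gehrke. Euclidean hierarchy in modal logic. *Studia Logica* 75 (2003), 327–344.
- [vBBtCS06] J. van Benthem, G. Bezhanishvili, B. ten Cate and D. Sarenac. Multimodal logics of products of topologies. *Studia Logica* 84 (2006), 369–392.
- [GKWZ05] D. Gabelaia, A. Kurucz, F. Wolter and M. Zakharyaschev. Products of 'transitive' modal logics. *Journal of Symbolic Logic* 70 (2005), 993–1021.
- [Hal54] P. Hall. Finiteness conditions for soluble groups. *Proceedings of the London Mathematical Society* (3) 4 (1954), 419–436.
- [Hig61] G. Higman. Subgroups of finitely presented groups. *Proceedings of the Royal Society A* 262 (1961), 455–475.
- [JX26] Y. Ji and H. Xiao. $\mathsf Y$ & $\mathsf X$: Intermediate logics of convex hulls and cross-polytopes. arXiv:2611.29298, 2026.
- [Kre15] P. Kremer. The incompleteness of $\mathsf{S4}\oplus\mathsf{S4}$ for the product space $\mathbb R\times\mathbb R$. *Studia Logica* 103 (2015), 219–226.
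- [LZ] C. Lambie-Hanson and A. Zucker. Polish space partition principles and the Halpern–Läuchli theorem. *Journal of Symbolic Logic*.
- [MT44] J. C. C. McKinsey and A. Tarski. The algebra of topology. *Annals of Mathematics* 45 (1944), 141–191.
- [Paw26] P. Pawlowski. Medvedev logic is not decidable. It is $\Pi^0_1$-complete. Who would have guessed? arXiv:2609.11576, 2026.
- [Rog67] H. Rogers. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.
- [Sie51] W. Sierpiński. Sur quelques propositions concernant la puissance du continu. *Fundamenta Mathematicae* 38 (1951), 1–13.
- [Xia26] H. Xiao. Non-finite axiomatizability and undecidability of $\mathsf{Cheq}$. arXiv:2609.39577, 2026.
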